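\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Duffin--Schaeffer-type counterexamples by doubling]{General Duffin--Schaeffer-type counterexamples by doubling divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow, Hauke, Pollington and Ram\'irez proved that every approximation function which decreases to zero and has divergent series can be restricted to a set of denominators on which the series still diverges, but for which almost no number is well approximable. We give a short proof. The idea is to double each divisor of an odd squarefree integer until all of them lie in one dyadic interval. The only fact needed about the distribution of primes is the divergence of $\sum 1/p$. The same construction yields their inhomogeneous counterexamples.
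\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be Lebesgue measure, and let $\|x\|$ be the distance from $x$ to the nearest integer. To a function $\psi:\N\to[0,\infty)$ one attaches the set
\[
W(\psi)=\{\alpha\in[0,1]: \|q\alpha\|<\psi(q)\text{ for infinitely many }q\in\N\}.
\]
This set is null when $\sum\psi(q)$ converges. By Khintchine's theorem \cite{Khi1924}, it has full measure when the series diverges and $\psi$ is non-increasing. An example of Duffin and Schaeffer \cite{DS1941} shows that divergence alone is not enough. They proposed that, for reduced fractions and arbitrary $\psi$, the deciding series should be $\sum\varphi(q)\psi(q)/q$. Following work of Erd\H{o}s \cite{Erd1970}, this was confirmed by Vaaler \cite{Vaa1978} for $\psi(q)\ll1/q$, and in full by Koukoulopoulos and Maynard \cite{KM2020}.

\subsection{Main results}

In the example of Duffin and Schaeffer, the values of $\psi$ are tailored to its support. Chow, Hauke, Pollington and Ram\'irez \cite{CHPR} discovered that the values may instead be prescribed by any non-increasing function $f:\N\to[0,\infty)$ with
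\begin{equation}\label{eq:f}
\lim_{q\to\infty}f(q)=0,\qquad \sum_{q=1}^\infty f(q)=\infty.
\end{equation}
The purpose of this note is to give a short, self-contained proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{CHPR}}]\label{thm:main}
For every non-increasing $f:\N\to[0,\infty)$ obeying \eqref{eq:f}, some set $S\subseteq\N$ satisfies
\[
\sum_{q\in S}f(q)=\infty,\qquad \lambda(W(f\one_S))=0.
\]
\end{thm}

We also recover their variant with a large support.

\begin{thm}[{\cite[Theorem 1.3]{CHPR}}]\label{thm:density}
For $f$ as in Theorem \ref{thm:main}, there is a function $\psi$ with $0\le\psi\le f$ which is non-increasing on its support, whose support has upper density $1$, and for which
\[
\sum_{q=1}^\infty\psi(q)=\infty,\qquad \lambda(W(\psi))=0.
\]
\end{thm}

These counterexamples are surveyed in \cite{Ong}. Further examples of Duffin--Schaeffer type have since been given by Hesseling and Ram\'irez \cite{HR}, He and Liao \cite{HL}, and Hauke-Treuer and Munsch \cite{HM}. They address different questions, and their approximation functions are not required to decrease on the support.

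\subsection{Inhomogeneous results}

Given a shift $\gamma\in\R$, put
\[
W(\psi,\gamma)=\{\alpha\in[0,1]: \|q\alpha-\gamma\|<\psi(q)\text{ for infinitely many }q\in\N\}.
\]
Ram\'irez \cite{Ram2017} showed that, for every $\gamma$, this set can be null while $\sum\psi(q)$ diverges. Once the values of $\psi$ are prescribed, the shift has to be restricted: Yu \cite[Theorem 1.3]{Yu2021} proved that divergence forces full measure if $\psi(q)\ll q^{-1}(\log\log q)^{-2}$ and $\gamma$ is, for instance, a non-Liouville irrational. Our construction gives the following two theorems with little extra work.

\begin{thm}[{\cite[Theorem 1.5]{CHPR}}]\label{thm:inhom}
For $f$ as in Theorem \ref{thm:main}, one can find $S\subseteq\N$ and an uncountable set $\Gamma$, with $\Q\subseteq\Gamma\subseteq\R$, such that
\[
\sum_{q\in S}f(q)=\infty,\qquad \lambda(W(f\one_S,\gamma))=0\quad(\gamma\in\Gamma).
\]
\end{thm}

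Write $\exp^{(j)}$ and $\log^{(j)}$ for the $j$-fold iterates of $\exp$ and of $x\mapsto\max\{1,\log x\}$. For integers $k\ge0$, set
\[
f_k(q)=\frac1q\prod_{j=1}^k\frac1{\log^{(j)}q}.
\]

\begin{thm}\label{thm:liouville}
Suppose that $k\ge0$ and $\gamma\in\R$ satisfy
\[
\liminf_{q\to\infty}\|q\gamma\|\exp^{(k+3)}(q^3)<\infty.
\]
Then some $S\subseteq\N$ has $\sum_{q\in S}f_k(q)=\infty$ and $\lambda(W(f_k\one_S,\gamma))=0$.
\end{thm}

This slightly strengthens \cite[Theorem 1.6]{CHPR}, which has $q^{7000}$ in place of $q^3$.

\subsection{Methods}

We keep the framework of \cite{CHPR}. The set $S$ is a union of finite blocks $\{xy:x\in X,\ y\in Y\}$. The set $Y$ creates overlaps, and $X$ is a segment of an arithmetic progression, long enough for the block to contribute substantially to $\sum f(q)$.

The difficulty in \cite{CHPR} is that the elements of $Y$ vary greatly in size, so that $f$ may give most of its weight to a few elements which overlap little. There, an element of $Y$ is formed by choosing one prime from each of many pairs of nearby primes. The prime number theorem supplies the pairs, Mertens' first theorem controls the variation in size, and Hoeffding's inequality shows that the elements with little overlap are rare enough to compensate. A further argument then compares the sums $\sum_{x\in X}f(xy)$ for different $y$.

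We remove the variation in size at the outset. Like Duffin and Schaeffer \cite{DS1941}, we start from the divisors $d$ of a squarefree integer $P$, which we take to be odd. We then double each $d$ until it lands in $[P,2P)$. Doubling does no harm to the overlaps: a denominator $y=2^jd$ still needs to account for only a proportion $\varphi(d)/d$ of its fractions, and the average of this proportion is a small Euler product. The overlap estimate thus becomes a one-line count, and the sum over $X$ only requires grouping the terms of a decreasing series in threes.

The remaining theorems are deduced along the lines of \cite{CHPR}. In particular, the insertion of long intervals in \S\ref{sec:density} comes from that paper, as does the passage from a nearly rational shift to the shift $0$ in \S\ref{sec:inhom}.

\subsection*{Notation}

For $q\in\N$, $\rho>0$ and $\gamma\in\R$, let
\[
A_q^\gamma(\rho)=\{\alpha\in[0,1]:\|q\alpha-\gamma\|<\rho\},\qquad A_q^\gamma=A_q^\gamma(f(q)).
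\]
We drop the superscript when $\gamma=0$. The letter $p$ denotes a prime, and $\varphi$ is Euler's function. From now on $f$ is non-increasing and obeys \eqref{eq:f}; in particular, it is everywhere positive.

\section{Homogeneous counterexamples}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Reduction to finite blocks}

It is enough to prove the following form of \cite[Proposition 2.1]{CHPR}.

\begin{prop}\label{prop:block}
Given $\eps,M>0$, there is a finite set $S$ of integers greater than $M$ with
\[
\sum_{q\in S}f(q)\ge1,\qquad \lambda\Bigl(\bigcup_{q\in S}A_q\Bigr)<\eps.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:block}]
Apply the proposition with $\eps=2^{-n}$, for $n=1,2,\ldots$ in turn, to get finite sets $S_n$ with $\min S_{n+1}>\max S_n$. Their union $S$ has $\sum_{q\in S}f(q)=\infty$. A point of $W(f\one_S)$ belongs to $\bigcup_{q\in S_n}A_q$ for infinitely many $n$, so $W(f\one_S)$ is null by the first Borel--Cantelli lemma.
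\end{proof}

\subsubsection{Doubling the divisors}

Let $P>1$ be odd and squarefree. For each $d\mid P$, exactly one of the numbers $d,2d,4d,\ldots$ lies in $[P,2P)$; call it $y_d$. Put
\[
Y=\{y_d:d\mid P\},\qquad \eta(P)=\prod_{p\mid P}\Bigl(1-\frac1{2p}\Bigr).
\]
Since $\gcd(y_d,P)=d$, the $y_d$ are distinct, and so $|Y|=\prod_{p\mid P}2$. Since $\sum1/p$ diverges, we can make $\eta(P)$ as small as we please.

\begin{lem}\label{lem:overlap}
For all $x\in\N$ and $\rho>0$,
\[
\lambda\Bigl(\bigcup_{y\in Y}A_{xy}(\rho)\Bigr)\le4\eta(P)|Y|\rho.
\]
\end{lem}

\begin{proof}
The map $\alpha\mapsto x\alpha$ preserves Lebesgue measure on $\R/\Z$, so we may take $x=1$. Let $F\subset\R/\Z$ be the set of fractions $a/y$ with $a\in\Z$ and $y\in Y$. In lowest terms, such a fraction has denominator $md<2P$, where $d\mid P$ and $m\in\{1,2,4,\ldots\}$. By the definition of $y_d$, this forces $m\mid y_d/d$. Using $\sum_{m\mid n}\varphi(m)=n$, we obtain
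\[
|F|\le\sum_{d\mid P}\ \sum_{m\mid y_d/d}\varphi(m)\varphi(d)
=\sum_{d\mid P}y_d\frac{\varphi(d)}d
\le2P\prod_{p\mid P}\Bigl(2-\frac1p\Bigr)=2P\eta(P)|Y|.
\]
Every point of the union is within $\rho/P$ of $F$, so the union has measure at most $2\rho|F|/P\le4\eta(P)|Y|\rho$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:block}}\label{sec:block}

With $P$ and $Y$ as above, let $N$ be any positive multiple of $P$ so large that $|Y|f(NP)\le1$. The function
\[
g(t)=|Y|f(tNP)\qquad(t\in\N)
\]
is non-increasing and at most $1$. Its series diverges, because $NPf(tNP)$ is at least the sum of $f(q)$ over $tNP\le q<(t+1)NP$. We may therefore choose $T\in\N$ with
\begin{equation}\label{eq:T}
5\le\sum_{t=1}^Tg(t)\le6.
\end{equation}
Define
\begin{equation}\label{eq:S}
S=\{(tN+1)y:1\le t\le T,\ y\in Y\}.
\end{equation}
These products are distinct, since $q=(tN+1)y_d$ determines $d=\gcd(q,P)$, and hence also $t$. As $P\le y<2P$ and $N\ge2$, they satisfy
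\begin{equation}\label{eq:size}
tNP\le(tN+1)y\le3tNP.
\end{equation}
The upper bound in \eqref{eq:size} and monotonicity give
\begin{equation}\label{eq:mass}
\sum_{q\in S}f(q)\ge\sum_{t=1}^Tg(3t)\ge\frac13\sum_{t=3}^{3T+2}g(t)\ge\frac{5-g(1)-g(2)}3\ge1.
\end{equation}
The lower bound gives $A_{(tN+1)y}\subseteq A_{(tN+1)y}(f(tNP))$. Applying Lemma \ref{lem:overlap} for each $t$, we get
\[
\lambda\Bigl(\bigcup_{q\in S}A_q\Bigr)\le4\eta(P)\sum_{t=1}^Tg(t)\le24\eta(P).
\]
Choosing first $P$ with $24\eta(P)<\eps$, and then $N>M$, proves Proposition \ref{prop:block}, and with it Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:density}}\label{sec:density}

We follow each block by a long interval on which $\psi$ is a tiny constant. Start with $Q_0=c_0=1$. Given $Q_{n-1}$ and $c_{n-1}>0$, pick an integer $M\ge Q_{n-1}$ with $f(M)\le c_{n-1}$, and let $S_n$ be the set supplied by Proposition \ref{prop:block} for this $M$ and $\eps=2^{-n}$. Then put
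\[
Q_n=(n+1)\max S_n,\qquad D_n=\N\cap(\max S_n,Q_n],\qquad c_n=\min\Bigl\{f(Q_n),\frac{2^{-n}}{Q_n}\Bigr\}.
\]
Let $\psi$ equal $f$ on each $S_n$, equal $c_n$ on each $D_n$, and vanish elsewhere. Then $\psi\le f$ and $\sum\psi(q)=\infty$. We have $c_{n-1}\ge f(q)\ge c_n$ for $q\in S_n$, so $\psi$ is non-increasing on its support. The support has upper density $1$, as $|D_n|/Q_n=n/(n+1)$. Finally,
\[
\lambda\Bigl(\bigcup_{q\in S_n\cup D_n}A_q(\psi(q))\Bigr)\le2^{-n}+2c_nQ_n\le3\cdot2^{-n},
\]
and so $\lambda(W(\psi))=0$ by the first Borel--Cantelli lemma. \qed

\section{Inhomogeneous counterexamples}\label{sec:inhom}

We call the set \eqref{eq:S} a \emph{block with parameters $P$ and $N$}. By \eqref{eq:mass}, the sum of $f$ over any infinite disjoint union of blocks diverges, so only the measures remain to be estimated. The first step below is the observation in \cite[Lemma 3.2]{CHPR}.

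\begin{prop}\label{prop:inhom}
Let $S$ be a block with parameters $P$ and $N$. If $b\in\N$ and $\gamma\in\R$ satisfy $\|b\gamma\|\le bf(\max S)$, then
\[
\lambda\Bigl(\bigcup_{q\in S}A_q^\gamma\Bigr)\le48b\,\eta(P).
\]
\end{prop}

\begin{proof}
For $q=(tN+1)y\in S$ and $\alpha\in A_q^\gamma$, we have
\[
\|bq\alpha\|\le b\|q\alpha-\gamma\|+\|b\gamma\|<2bf(q)\le2bf(tNP).
\]
By Lemma \ref{lem:overlap} with $x=b(tN+1)$ and $\rho=2bf(tNP)$, each $t$ therefore contributes measure at most $8b\,\eta(P)g(t)$. Now sum over $t$ and use \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inhom}]
Let $b_1=1$. Given $b_n$, choose a block $S_n$ lying beyond all earlier ones, whose parameter $P$ satisfies $48b_n\eta(P)<2^{-n}$. Then choose a positive multiple $b_{n+1}$ of $(n+2)b_n$ with $2/b_{n+1}\le f(\max S_n)$. Put $S=\bigcup_nS_n$ and
\[
\Gamma=\Bigl\{r+\sum_{n=1}^\infty\frac{e_n}{b_n}: r\in\Q,\ e_n\in\{0,1\}\Bigr\}\supseteq\Q.
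\]
As $b_{n+1}\ge3b_n$ for all $n$, we have
\begin{equation}\label{eq:tail}
\sum_{m>n}\frac1{b_m}<\frac2{b_{n+1}}<\frac1{b_n}.
\end{equation}
Distinct sequences $(e_n)$ thus have distinct sums, and $\Gamma$ is uncountable.

Let $\gamma=r+\sum e_m/b_m\in\Gamma$. For all large $n$, the number $b_n(r+\sum_{m\le n}e_m/b_m)$ is an integer, so \eqref{eq:tail} gives $\|b_n\gamma\|\le b_nf(\max S_n)$. For these $n$, Proposition \ref{prop:inhom} shows that $\bigcup_{q\in S_n}A_q^\gamma$ has measure below $2^{-n}$. The first Borel--Cantelli lemma now yields $\lambda(W(f\one_S,\gamma))=0$.
\end{proof}

For the last theorem we keep track of the size of a block.

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Take $f=f_k$. By hypothesis, infinitely many $b\in\N$ satisfy
\begin{equation}\label{eq:b}
\|b\gamma\|\le b/\exp^{(k+3)}(b^3).
\end{equation}
Consider such a $b$, large in terms of $k$, and let $P$ be the product of the odd primes up to $z=\exp(b^{5/2})$. The classical bound $\sum_{p\le z}1/p\ge\log\log z-O(1)$ and the trivial bound $P\le z^z$ give
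\[
\eta(P)\ll(\log z)^{-1/2}=b^{-5/4},\qquad P\le\exp^{(2)}(2b^{5/2}).
\]
Since $|Y|\le P$ and $f_k(P^2)\le P^{-2}$, we may take $N=P$ in \S\ref{sec:block}. Let $S_b$ be the resulting block. By \eqref{eq:T},
\[
6P^2\ge P^2\sum_{t=1}^Tf_k(tP^2)\ge\int_{P^2}^{TP^2}f_k(u)\,\mathrm du=\log^{(k+1)}(TP^2)-\log^{(k+1)}(P^2).
\]
Together with \eqref{eq:size}, this gives $\max S_b\le3TP^2\le3\exp^{(k+1)}(7P^2)$. As $b$ is large, it follows that
\[
\frac1{f_k(\max S_b)}\le(\max S_b)^2\le\exp^{(k+1)}(P^3)\le\exp^{(k+3)}(b^3).
\]
In view of \eqref{eq:b}, Proposition \ref{prop:inhom} applies, and
\[
\lambda\Bigl(\bigcup_{q\in S_b}A_q^\gamma\Bigr)\ll b^{-1/4}.
\]
Moreover, $\min S_b\ge P^2$ tends to infinity with $b$. We can therefore let $b$ run through a sequence of solutions of \eqref{eq:b} so sparse that the blocks $S_b$ are disjoint and $\sum b^{-1/4}$ converges. By \eqref{eq:mass} and the first Borel--Cantelli lemma, their union $S$ has both required properties.
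\end{proof}

\end{document}
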